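\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Short proofs for configuration constants]{Short proofs for the configuration constants of a convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a compact convex set in the plane with interior points. Malman, Mashreghi, O'Loughlin and Ransford proved that the Neumann--Poincar\'e operator of $\Omega$ has the same norm, modulo constants, on real-valued and on complex-valued continuous functions. We derive this equality $c_\RR(\Omega)=c_\CC(\Omega)$, and the three-measures theorem behind it, in a few lines from an integral formula for the arctangent. We also give an elementary proof of their inequality $a(\Omega)<1$ for the norm on analytic functions, with an explicit geometric bound, and we shorten the proof of their estimate for the functional calculus.
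\end{abstract}

\maketitle

\section{Introduction}

\subsection{Double-layer potential}
Fix a compact convex set $\Omega\subset\CC$ whose interior $\Omega^o$ is not empty. Write $ds$ for arclength on $\partial\Omega$, and $N(\sigma)$ for the outer unit normal, which exists off a countable set. Thus $d\sigma=iN\,ds$, and convexity gives
\begin{equation}\label{E:Convexity}
\Re\bigl((\sigma-z)\overline{N(\sigma)}\bigr)\ge0,\quad z\in\Omega.
\end{equation}
The \textit{double-layer potential} of $f\in C(\partial\Omega)$ is
\[
u(z):=\int_{\partial\Omega}f\rho_z\,ds,\quad z\in\Omega^o,
\qquad\text{where}\quad
\rho_z(\sigma):=\frac1\pi\Re\Bigl(\frac{N(\sigma)}{\sigma-z}\Bigr).
\]
For $\zeta\in\partial\Omega$, let $\theta_\zeta\in(0,\pi]$ be the interior angle of $\Omega$ at $\zeta$. The measure $\rho_\zeta\,ds$ has mass $\theta_\zeta/\pi$, and placing the remaining mass $1-\theta_\zeta/\pi$ at $\zeta$ produces a probability measure $\mu_\zeta$. The \textit{Neumann--Poincar\'e operator} is
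\[
K_\Omega f(\zeta):=\int_{\partial\Omega}f\,d\mu_\zeta,\quad\zeta\in\partial\Omega.
\]
According to the classical \textit{jump relation}, $u$ extends continuously to $\Omega$, with boundary values $f+K_\Omega f$ (see \cite{Kr80} or \cite[Appendix A]{MMOR}). So $K_\Omega$ is a contraction on $C(\partial\Omega)$. It preserves the space $C_\RR(\partial\Omega)$ of real-valued functions, and it fixes the constant function $\one$.

\subsection{Configuration constants}
The real, complex and analytic \textit{configuration constants} of $\Omega$ are the operator norms
\begin{align*}
c_\RR(\Omega)&:=\|K_\Omega:C_\RR(\partial\Omega)/\RR\one\to C_\RR(\partial\Omega)/\RR\one\|,\\
c_\CC(\Omega)&:=\|K_\Omega:C(\partial\Omega)/\CC\one\to C(\partial\Omega)/\CC\one\|,\\
a(\Omega)&:=\|K_\Omega:\A(\Omega)/\CC\one\to C(\partial\Omega)/\CC\one\|,
\end{align*}
where $\A(\Omega)$ consists of the continuous functions on $\Omega$ that are analytic in $\Omega^o$. The first constant comes from Neumann's work on the Dirichlet problem, and it equals $1$ exactly for triangles and quadrilaterals \cite{Sch68}. The other two were introduced by Malman, Mashreghi, O'Loughlin and Ransford in \cite{MMOR}, with a view to Crouzeix's conjecture.

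\subsection{Main results}
We reprove Theorems 1, 2 and 3 of \cite{MMOR}, and keep their numbering. Our principal concern is the first of them.

\subsubsection{Equality of the real and complex constants}

\begin{theorem}\label{T:Main1}
If $\Omega\subset\CC$ is compact and convex, with non-empty interior, then
\[
c_\RR(\Omega)=c_\CC(\Omega).
\]
\end{theorem}

The only earlier proof known to us is the one in \cite[Sections 2 and 3]{MMOR}. There, a study of minimal enclosing disks reduces the claim to a statement about three measures. That statement is dualized, discretized, and then verified by classifying the extreme points of a polytope in $\RR^n\times\RR^n$. The proof in Section~\ref{S:Proof1} needs none of these steps. We write a complex function $f$ as a superposition of real functions $f_t$. The same superposition of the midpoints of the ranges of $K_\Omega f_t$ is then the centre of a disk of the required radius containing the range of $K_\Omega f$.

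Averaging over rotations is an old way of comparing real and complex norms of operators on $L^p$-spaces. See Marcinkiewicz and Zygmund \cite{MZ39}, and Holtz and Karow \cite[Section 3]{HK05}. Our superposition is a dual form of the identity $|z|=\frac14\int_0^{2\pi}|\Re(e^{-it}z)|\,dt$ on which that method rests for $p=1$. It is built from the extremal function in the Schwarz lemma for harmonic functions. What we contribute is the observation that it handles the quotient norms directly.

\subsubsection{An explicit analytic Neumann's lemma}
Let $|\Omega|$ be the area of $\Omega$ and $D$ its diameter. Let $R$ be the least radius of a disk containing $\Omega$, and $w>0$ the least width of a strip containing $\Omega$.

\begin{theorem}\label{T:Main2}
If $\Omega\subset\CC$ is compact and convex, with non-empty interior, then
\[
a(\Omega)\le1-\frac{2|\Omega|}{\pi D^2}\biggl(1-\frac{R}{\sqrt{R^2+w^2/4}}\biggr)<1.
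\]
\end{theorem}

In \cite[Section 4]{MMOR}, the inequality $a(\Omega)<1$ is reached by contradiction, without an explicit bound. That argument relies on conformal mapping, harmonic measure on rectifiable curves, and weak-star compactness and boundary uniqueness in $H^\infty$. In Section~\ref{S:Proof2} these are replaced by Cauchy's theorem, applied to $f$ and $f^2$.

\subsubsection{Functional calculus bound}
The numerical range of a bounded Hilbert space operator $T$ is the convex set $W(T):=\{\langle Tx,x\rangle:\|x\|=1\}$.

\begin{theorem}\label{T:Main3}
If $W:=\overline{W(T)}$ has non-empty interior, then every polynomial $p$ satisfies
\[
\|p(T)\|\le\Bigl(1+\sqrt{1+a(W)}\Bigr)\|p\|_W.
\]
\end{theorem}

This estimate has been superseded: Jin \cite{Ji26} and Lorist and Schwenninger \cite{LS26} have obtained the constant $2$ conjectured by Crouzeix. We include it because a lemma used for Theorem~\ref{T:Main2} also shortens its proof. The strategy in Section~\ref{S:Appl} remains that of \cite{MMOR}, which builds on \cite{CP17} and \cite{SdV}.

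\subsection{Notations}
The supremum norm on a set $X$ is $\|\cdot\|_X$. The quotient norm $\|g+\CC\one\|_X$ is the least radius of a disk containing $g(X)$. For real $g$, the norm $\|g+\RR\one\|_X$ equals $\frac12(\sup g-\inf g)$. It coincides with $\|g+\CC\one\|_X$, because $|g-\Re\lambda|\le|g-\lambda|$ for $\lambda\in\CC$.

\section{Proof of Theorem 1}\label{S:Proof1}

\subsection{An integral formula}
For $|z|<1$, put
\[
\varphi(z):=\frac4\pi\Re\arctan z=\frac2\pi\arg\frac{1+iz}{1-iz}.
\]
The fraction $(1+iz)/(1-iz)$ has positive real part, so $-1<\varphi<1$. Termwise integration of the series $\arctan z=z-z^3/3+\cdots$ and of its conjugate leaves just one non-zero term, and gives
\begin{equation}\label{E:Formula}
z=\frac14\int_0^{2\pi}e^{it}\varphi(e^{-it}z)\,dt,\quad|z|<1.
\end{equation}

\subsection{Real operators modulo constants}
Since $K_\Omega\one=\one$, Theorem~\ref{T:Main1} is the case $\LL=K_\Omega$ of the following statement.

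\begin{theorem}\label{T:General}
Let $X$ and $Y$ be non-empty compact Hausdorff spaces, and let $\LL:C(X)\to C(Y)$ be a bounded linear operator which maps real functions to real functions. Then
\[
\|\LL:C(X)\to C(Y)/\CC\one\|=\|\LL:C_\RR(X)\to C_\RR(Y)/\RR\one\|.
\]
\end{theorem}

\begin{proof}
Denote the right-hand side by $c$. Restriction to real functions shows that the left-hand side is at least $c$.

Conversely, let $f\in C(X)$ with $\|f\|_X<1$. The functions $f_t:=\varphi(e^{-it}f)$ lie in the unit ball of $C_\RR(X)$, and $t\mapsto f_t$ is norm-continuous. Hence the midpoint $m(t):=\frac12(\max\LL f_t+\min\LL f_t)$ is continuous in $t$, and $\|\LL f_t-m(t)\|_Y\le c$. Set $\lambda:=\frac14\int_0^{2\pi}e^{it}m(t)\,dt$. By \eqref{E:Formula} we have $f=\frac14\int_0^{2\pi}e^{it}f_t\,dt$, as a Riemann integral in $C(X)$, and so
\[
\LL f(y)-\lambda=\frac14\int_0^{2\pi}e^{it}\bigl(\LL f_t(y)-m(t)\bigr)\,dt,\quad y\in Y.
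\]
Write the left-hand side as $e^{i\theta}|\LL f(y)-\lambda|$, multiply by $e^{-i\theta}$, and take real parts. This yields
\begin{align*}
|\LL f(y)-\lambda|&=\frac14\int_0^{2\pi}\cos(t-\theta)\bigl(\LL f_t(y)-m(t)\bigr)\,dt\\
&\le\frac c4\int_0^{2\pi}|\cos(t-\theta)|\,dt=c.
\end{align*}
Thus $\|\LL f+\CC\one\|_Y\le c$, as required.
\end{proof}

This completes the proof of Theorem~\ref{T:Main1}. The arctangent is what makes the estimate exact: the linear choice $f_t=\Re(e^{-it}f)$ would lose a factor of $4/\pi$.

The three-measures and $n$-measures theorems of \cite{MMOR} are the case $Y=\{1,\dots,n\}$, $\LL f(j)=\int_Xf\,d\mu_j$, where the $\mu_j$ are finite real measures. Indeed, in this case $c=\frac12\max_{j,k}\|\mu_j-\mu_k\|$, by the definition of the norm of a functional.

\section{Proof of Theorem 2}\label{S:Proof2}

We split off from $K_\Omega$ a positive operator which sends analytic functions to polynomials of degree at most one, and then estimate the leading coefficient. Subtracting a minorant from a kernel is Doeblin's device from the theory of Markov chains. It appears in \cite[Section 5.2]{MMOR} with a minorant independent of $\zeta$. Estimates in terms of area and diameter go back to Delyon and Delyon \cite{DD99}.

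\subsection{An affine minorant}
Translate $\Omega$ so that it lies in $\{|z|\le R\}$. For $z\in\Omega$, define
\[
d\nu_z(\sigma):=\frac{1}{2|\Omega|}\Re\bigl((\sigma-z)\overline{N(\sigma)}\bigr)\,ds,
\qquad Pf(z):=\int_{\partial\Omega}f\,d\nu_z.
\]
By \eqref{E:Convexity} and the divergence theorem, $\nu_z$ is a probability measure. The function $Pf$ is a linear combination of $1$, $z$ and $\overline z$, in which the coefficient of $\overline z$ is a multiple of $\int fN\,ds=-i\int f\,d\sigma$. By Cauchy's theorem, therefore,
\begin{equation}\label{E:Affine}
Pf(z)=\alpha(f)+\beta(f)z,\quad f\in\A(\Omega),
\end{equation}
where $\alpha$ and $\beta$ are bounded linear functionals on $\A(\Omega)$, and $\beta(\one)=0$.

Set $\delta:=2|\Omega|/(\pi D^2)$. Since $|\sigma-\zeta|\le D$, a comparison of densities shows that $\mu_\zeta-\delta\nu_\zeta$ is a non-negative measure for each $\zeta\in\partial\Omega$. Its mass is $1-\delta$. So for $f$ in the unit ball of $\A(\Omega)$ we have $\|K_\Omega f-\delta Pf\|_{\partial\Omega}\le1-\delta$, while $\|Pf-\alpha(f)\|_{\partial\Omega}\le R\|\beta\|$. It follows that
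\begin{equation}\label{E:Reduction}
a(\Omega)\le1-\delta+\delta R\|\beta\|.
\end{equation}

\subsection{Almost extremal functions}
The next lemma is a quantitative form of the familiar variation of an extremal function by automorphisms of the disk, used for instance in \cite{CGL18}.

\begin{lemma}\label{L:Variation}
Let $\Lambda$ be a bounded linear functional on $\A(\Omega)$. If $f\in\A(\Omega)$ satisfies $\|f\|_\Omega\le1$ and $\Lambda(f)>0$, then
\[
\Lambda(f)^2+\tfrac14\bigl|\Lambda(f^2)-\overline{\Lambda(\one)}\bigr|^2\le\|\Lambda\|^2.
\]
\end{lemma}

\begin{proof}
For $\tau\in\CC$ and $|z|=1$ we have
\[
|z-\tau+\overline\tau z^2|=|1+2i\Im(\overline\tau z)|\le\sqrt{1+4|\tau|^2}.
\]
By the maximum principle, this is also a bound for $\|f-\tau+\overline\tau f^2\|_\Omega$. Choosing $\tau:=\bigl(\Lambda(f^2)-\overline{\Lambda(\one)}\bigr)/(4\Lambda(f))$, we get
\[
\Lambda(f)(1+4|\tau|^2)=\Re\Lambda(f-\tau+\overline\tau f^2)\le\|\Lambda\|\sqrt{1+4|\tau|^2}.
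\]
Thus $\Lambda(f)^2(1+4|\tau|^2)\le\|\Lambda\|^2$, which is the claim.
\end{proof}

\subsection{The leading coefficient}

\begin{proof}[Proof of Theorem~\ref{T:Main2}]
By \eqref{E:Reduction}, it is enough to show that
\begin{equation}\label{E:Beta}
\|\beta\|^2(R^2+w^2/4)\le1.
\end{equation}
Let $f\in\A(\Omega)$ with $\|f\|_\Omega\le1$. For real $\theta$ we have
\[
2\bigl(\Re(e^{i\theta}f)\bigr)^2=|f|^2+\Re(e^{2i\theta}f^2)\le1+\Re(e^{2i\theta}f^2).
\]
Integrate against $\nu_z$, using the Cauchy--Schwarz inequality on the left and \eqref{E:Affine} on the right. The result is
\[
2\bigl(\Re(e^{i\theta}Pf(z))\bigr)^2\le1+\Re\bigl(e^{2i\theta}\alpha(f^2)\bigr)+R|\beta(f^2)|,\quad z\in\Omega.
\]
Letting $\theta$ vary confines $Pf(\Omega)$ to a disk. Choosing $\theta$ with $e^{2i\theta}\alpha(f^2)=-|\alpha(f^2)|$ confines it to a strip. But $Pf(\Omega)$ is a copy of $\Omega$ scaled by $|\beta(f)|$, so these two inclusions give
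\begin{align*}
2|\beta(f)|^2R^2&\le1+|\alpha(f^2)|+R|\beta(f^2)|,\\
2|\beta(f)|^2(w/2)^2&\le1-|\alpha(f^2)|+R|\beta(f^2)|.
\end{align*}
Averaging, we find that
\[
|\beta(f)|^2(R^2+w^2/4)\le1+R|\beta(f^2)|.
\]
We may assume that $\beta\ne0$, and apply this to functions $f_n$ in the unit ball with $0<\beta(f_n)\to\|\beta\|$. Since $\beta(\one)=0$, Lemma~\ref{L:Variation} shows that $\beta(f_n^2)\to0$, and \eqref{E:Beta} follows.
\end{proof}

\section{Application to numerical ranges}\label{S:Appl}

\subsection{The Crouzeix--Palencia estimate}
Suppose that $\overline{W(T)}\subset\Omega^o$. The Cauchy integral over $\partial\Omega$ then defines a bounded homomorphism $f\mapsto f(T)$ on $\A(\Omega)$. We recall the basic estimate of \cite{CP17}, with its proof. For $f\in\A(\Omega)$, let
\[
g(z):=\frac1{2\pi i}\int_{\partial\Omega}\frac{\overline{f(\sigma)}}{\sigma-z}\,d\sigma,\quad z\in\Omega^o.
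\]
By Cauchy's formula, $f+\overline g$ is the double-layer potential of $f$. The jump relation thus shows that $g\in\A(\Omega)$, with $\overline g=K_\Omega f$ on $\partial\Omega$. The same computation with $T$ in place of $z$ gives
\[
f(T)+g(T)^*=\int_{\partial\Omega}fM\,ds,\qquad
M(\sigma):=\frac1\pi\Re\bigl(N(\sigma)(\sigma-T)^{-1}\bigr),
\]
and $\int M\,ds=2I$. If $v=(\sigma-T)x$ with $\|x\|=1$, then $\pi\langle M(\sigma)v,v\rangle$ is the left-hand side of \eqref{E:Convexity} at $z=\langle Tx,x\rangle$. So $M\ge0$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{E:CP}
\|f(T)+g(T)^*\|\le2\|f\|_\Omega.
\end{equation}

\subsection{Spectral constant estimate}
Thanks to Lemma~\ref{L:Variation}, we need neither extremal pairs nor a reduction to finite dimensions.

\begin{proof}[Proof of Theorem~\ref{T:Main3}]
Let $\Omega$ be a dilate of $W$ about an interior point, with ratio $r>1$. Dilations preserve the measures $\mu_\zeta$, so $a(\Omega)=a(W)$. Let $\kappa$ be the norm of $f\mapsto f(T)$ on $\A(\Omega)$. Since we may let $r\to1$ at the end, it suffices to prove that $\kappa\le1+\sqrt{1+a(\Omega)}$. We may assume that $\kappa>1$.

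Choose $f_n$ in the unit ball of $\A(\Omega)$ and unit vectors $x_n,y_n$ such that the functionals $\Lambda_n(h):=\langle h(T)x_n,y_n\rangle$ satisfy $0<\Lambda_n(f_n)\to\kappa$. Note that $\|\Lambda_n\|\le\kappa$. Expanding the squared norms shows that $f_n(T)x_n-\kappa y_n\to0$ and $f_n(T)^*y_n-\kappa x_n\to0$. Hence, uniformly for $\|h\|_\Omega\le1$,
\begin{equation}\label{E:Square}
\Lambda_n(f_n^2h)=\langle h(T)f_n(T)x_n,f_n(T)^*y_n\rangle=\kappa^2\langle h(T)y_n,x_n\rangle+o(1).
\end{equation}
Lemma~\ref{L:Variation}, combined with the case $h=\one$, gives $(\kappa^2-1)\langle y_n,x_n\rangle\to0$.

Let $g_n$ be associated to $f_n$ as above. Since $\overline{g_n}=K_\Omega f_n$ on $\partial\Omega$, we can write $g_n=h_n+\lambda_n$, with $\|h_n\|_\Omega\le a(\Omega)$ and constants $|\lambda_n|\le2$. By \eqref{E:CP} and \eqref{E:Square},
\[
\Lambda_n(f_n)\le2+|\langle g_n(T)y_n,x_n\rangle|=2+\kappa^{-2}|\Lambda_n(f_n^2h_n)|+o(1).
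\]
In the limit we obtain $\kappa\le2+a(\Omega)/\kappa$, that is, $(\kappa-1)^2\le1+a(\Omega)$.
\end{proof}

\end{document}
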